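# On Asymptotic Incoherence and the Sample Complexity of Compressed Sensing on the Sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burq, Dyatlov, Ward and Zworski showed that an $s$-sparse expansion in the first $N$ spherical harmonics can be recovered by $\ell^1$ minimisation from $O(sN^{1/6}\log^4N)$ point samples. They asked whether some sampling strategy removes the factor $N^{1/6}$. We show that none does, and that the required number of samples is $\min\{s^{3/2}N^{1/12},\,sN^{1/6},\,(sN)^{1/2}\}$ up to a factor $O(\log^3N)$, for every $1\le s\le N$. The lower bound holds for arbitrary sample points, and extends to adaptive sampling with any $\ell^1$ instance optimal decoder. The upper bound is attained by independent random points, is robust to noise, and improves the known bound by a power of $N$ at both small and large sparsities. Both bounds come from the decay of the local coherences away from the turning points of the harmonics.

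**Index Terms.** Compressed sensing, spherical harmonics, local coherence, turning points, lower bounds.

## I. Introduction

Compressed sensing [1], [2] recovers an $s$-sparse vector in $\mathbb C^N$ from $s\,\mathrm{polylog}(N)$ measurements, provided these are incoherent with the sparsity basis. Point samples of a trigonometric polynomial are the standard example. In cosmology, acoustics and antenna measurement the signal lives on the sphere instead, and there the right number of samples has been unknown, even up to powers of $N$.

Let $\nu$ be normalised surface measure on $\mathbb S^2$, with colatitude $\theta$ and longitude $\varphi$. Let $Y_\ell^k=y_\ell^k(\theta)e^{ik\varphi}$, $|k|\le\ell$, be the usual spherical harmonics, orthonormal in $L^2(\nu)$. For an integer $L\ge2$ put
$$N=L^2,\qquad \Lambda=\{(\ell,k):|k|\le\ell<L\},\qquad f_c=\sum_{(\ell,k)\in\Lambda}c_{\ell,k}Y_\ell^k .$$
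The functions $f_c$ are the *spherical polynomials* of degree less than $L$, that is, the restrictions to $\mathbb S^2$ of polynomials of that degree on $\mathbb R^3$. Given the values of $f_c$ on a finite set $X\subset\mathbb S^2$, one solves
$$\min_{c'\in\mathbb C^\Lambda}\|c'\|_1\quad\text{subject to}\quad f_{c'}=f_c\ \text{on }X. \tag{1}$$
We call a feasible $c'$ an *alias* of $c$. Let $m_*(s,N)$ be the least size of a set $X$ for which every $s$-sparse $c$ is the unique solution of (1). This paper determines $m_*(s,N)$ up to logarithmic factors.

### A. Notation and Conventions

We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$, which may change from line to line. A subscript indicates dependence on a parameter. We put $\lambda_\ell=\ell+\frac12$ and $v\cdot c=\sum_jv_jc_j$. The $\ell^1$ distance from $c$ to the $s$-sparse vectors is $\sigma_s(c)$. For $f\in L^2(\nu)$, the sequence of all its spherical harmonic coefficients is $\widehat f$.

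### B. The Coherence Barrier on the Sphere

If the points are drawn from a density $\rho$, standard theory asks for $K^2s\,\mathrm{polylog}(N)$ samples, where $K^2=\sup|Y_\ell^k|^2/\rho$ is the coherence. Rauhut and Ward [3] found a density with $K^2\lesssim N^{1/4}$. Burq, Dyatlov, Ward and Zworski [4] reduced this to $N^{1/6}$ and deduced
$$m_*(s,N)\lesssim sN^{1/6}\log^4N. \tag{2}$$

The factor $N^{1/6}$ comes from the peak of $y_\ell^k$ at its *turning point*, where $\sin\theta=|k|/\lambda_\ell$. Turning points occur at all latitudes, so no density removes them. This limits only one method of proof, however, and [4, Section 1.1] leaves open whether some other sampling strategy eliminates the factor.

### C. Using Asymptotic Incoherence

Jones, Adcock and Hansen [5] study a coherent pair of bases by ordering them and measuring how fast the local coherences decay. In their Fourier–Legendre example the sharp rate is read off at the turning point of a Bessel function.

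We apply this idea with one change: the ordering depends on the sample point. At colatitude $\theta$ the large harmonics are those with $|k|$ near $\lambda_\ell\sin\theta$, and the others decay by a power law. This decay improves (2). The same turning points produce nearly sparse functions that are unusually concentrated in space, and these give the matching lower bound.

### D. Related Results

Local coherence was developed in [5]–[7]. Sampling designs on the sphere and the rotation group are studied in [8]. To our knowledge the power of $N$ in (2) had not been improved, and the only lower bound for arbitrary points was the one of order $s\log(N/s)$ that holds for all linear measurements [9]. Tran and Webster [10] use an envelope in place of a uniform bound for Legendre polynomials. Lecué and Mendelson [11] show that rare large entries can defeat $\ell^1$ minimisation for matrices with independent entries. A similar effect is responsible for our first regime.

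Three tools are borrowed.

- The pointwise bounds on $Y_\ell^k$ are from [4] and from Casarino, Ciatti and Martini [12]. Fourth-moment estimates related to Lemma 5 appear in [13].
- Proposition 6 adapts the entropic descent argument of Burstein, Iosevich and Krause [14], which sharpens the level-set analysis of Haviv and Regev [15]. Those papers treat bounded entries. We add a quadratic term to the potential to allow a few large ones.
- The polynomial $w$ in Proposition 10 is a version of the signal-subspace function of the MUSIC algorithm [16], [17].

## II. Main Results

### A. Sampling Bounds

For integers $1\le s\le N$ define
$$\Phi(s,N)=\min\{s^{3/2}N^{1/12},\,sN^{1/6},\,(sN)^{1/2}\}=\begin{cases}s^{3/2}N^{1/12},& s\le N^{1/6},\\ sN^{1/6},& N^{1/6}\le s\le N^{2/3},\\ (sN)^{1/2},& s\ge N^{2/3}.\end{cases}$$

**Theorem 1 (Sample Complexity).** *For all $L\ge2$ and $1\le s\le N$,*
$$\Phi(s,N)\lesssim m_*(s,N)\lesssim\Phi(s,N)\log^3N.$$

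Thus the factor $N^{1/6}$ is necessary throughout $N^{1/6}\le s\le N^{2/3}$, and a power of $N$ is necessary even for $s=1$. On the other hand, (2) exceeds $N$ once $s\ge N^{5/6}$, whereas subsampling is in fact possible up to $s=N/\mathrm{polylog}(N)$.

For the upper bound we use the probability density, with respect to $\nu$,
$$\rho=\frac{a_0}{(\sin^2\theta\,|\cos\theta|)^{1/3}}+\frac1{2\log(L+1)\,(|\cos\theta|+1/L)}. \tag{3}$$
The absolute constant $a_0$ gives the first term integral $\frac12$. Up to normalisation, that term is the density of [4]. Draw $\xi_1,\dots,\xi_m$ independently from $\rho\,d\nu$, and let $A$ have entries $(m\rho(\xi_i))^{-1/2}Y_\ell^k(\xi_i)$.

**Theorem 2 (Recovery).** *Let $0<\varepsilon\le\frac12$ and*
$$m\ge C\,\Phi(s,N)\log^2N\,\log(N/\varepsilon).$$
*With probability at least $1-\varepsilon$ the following holds for all $c$, $y$ and $\zeta$ with $\|Ac-y\|_2\le\zeta$. Every minimiser $\tilde c$ of $\|c'\|_1$ subject to $\|Ac'-y\|_2\le\zeta$ satisfies*
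$$\|\tilde c-c\|_2\le\frac{2\sigma_s(c)}{\sqrt s}+C\zeta,\qquad \|\tilde c-c\|_1\le6\sigma_s(c)+C\sqrt s\,\zeta. \tag{4}$$
*If $s\ge N^{1/6}$, the factor $\log^2N$ may be replaced by $\log N$.*

### B. Optimality Results

Below the threshold, one fixed family of signals defeats every sampling set, and the aliases have much smaller norm than the signals.

**Theorem 3 (Optimality).** *For each $0<\eta\le\frac12$ there is $\kappa_\eta>0$ with the following property. For all $L\ge2$ and $1\le s\le N$ there is a random nonzero $s$-sparse vector $c$ such that, for every fixed set $X$ of at most $\kappa_\eta\Phi(s,N)$ points,*
$$\mathbb P\big(c\text{ has an alias }c'\text{ with }\|c'\|_1\le\eta\|c\|_1\big)\ge1-\eta.$$

**Corollary 4 (Other Strategies).**

1. *Let $X$ be a random set of at most $\kappa_\eta\Phi(s,N)$ points, with any law. Then some fixed $s$-sparse $c$ fails to solve (1) with probability at least $1-\eta$.*
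2. *Suppose a deterministic procedure evaluates $f_c$ at $m$ adaptively chosen points and returns $\tilde c$ with $\|\tilde c-c\|_1\le C_0\sigma_s(c)$, for every $c$. Then $m\gtrsim_{C_0}\Phi(s,N)$.*

Theorem 1 follows from Theorems 2 and 3 with $\varepsilon=\eta=\frac12$ and $\zeta=0$.

## III. Outline for the Remainder of the Paper

Section IV states the known pointwise estimates and derives the coherence bounds. Section V proves Theorem 2. The lower bound occupies Sections VI–VIII, which use only (5)–(7) from the earlier sections. Section VI constructs concentrated, nearly sparse functions. Section VII corrects them so that they vanish on a given set, and Section VIII chooses the parameters.

## IV. Coherences and Orderings

We use three known estimates, valid for all $|k|\le\ell$ and all $\theta$:
$$\sum_{|k|\le\ell}|Y_\ell^k|^2=2\ell+1, \tag{5}$$
$$|Y_\ell^k|^2\lesssim(\ell+1)^{1/3}(\sin^2\theta\,|\cos\theta|)^{-1/3}, \tag{6}$$
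$$|Y_\ell^k|^2\lesssim\big|\sin^2\theta-k^2/\lambda_\ell^2\big|^{-1/2}. \tag{7}$$
Here (5) is the addition formula and (6) is [4, Theorem 1]. Estimate (7) is a weakening of both the Hermite-regime and the Bessel-regime bounds in [12, Sections 1 and 3], which together cover all $k$.

For $\xi$ off the poles and the equator, let $Z=Z(\xi)\in\mathbb C^\Lambda$ have entries $\rho(\xi)^{-1/2}Y_\ell^k(\xi)$. If $\xi$ has law $\rho\,d\nu$, then $\mathbb E|Z\cdot c|^2=\|c\|_2^2$.

**Lemma 5.** *There is $K\lesssim N^{1/12}$ such that, for all such $\xi$, all $R>0$ and all $j\in\Lambda$:*

1. $\|Z\|_\infty\le K$;
2. $\#\{i:|Z_i|>R\}\lesssim N/R^4$ *and* $\sum_{|Z_i|>R}|Z_i|^2\lesssim N/R^2$;
3. $\mathbb E|Z_j|^4\lesssim\log^2N$.

In the language of [5], parts 1 and 2 say that in the best ordering for the point $\xi$, the $n$th line coherence is $O(\min\{N^{1/6},(N/n)^{1/2}\})$.

*Proof.* Part 1 follows from (3) and (6).

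For part 2 we may assume $R<K$. Fix $\ell$ and let $u=\lambda_\ell\sin\theta$. Since $\rho^2\sin\theta\ge a_0^2$, (7) gives
$$|Z_{\ell,k}|^4\lesssim\frac{\lambda_\ell^2}{\rho^2(u+|k|)\,|u-|k||}\lesssim\frac L{|u-|k||}.$$
So $|Z_{\ell,k}|>R$ for $O(1+L/R^4)$ values of $k$. This is $O(L/R^4)$ because $R^4\lesssim L^{2/3}$. Summing over $\ell$ gives the first claim. Applying it at the levels $2^pR$, $p\ge0$, gives the second.

For part 3, the second term of (3) gives
$$\mathbb E|Z_{\ell,k}|^4\le2\log(L+1)\int|Y_\ell^k|^4\,(|\cos\theta|+1/L)\,d\nu .$$
By (5), the term $1/L$ contributes at most $2$ to the integral. By (5), (7) and the substitution $v=\sin^2\theta$, the rest is at most a constant times
$$\int_0^1\min\{L^2,|v-k^2/\lambda_\ell^2|^{-1}\}\,dv\lesssim\log N.\qquad\blacksquare$$

## V. Recovery from Random Samples

**Outline of Argument:** We need a lower bound for $\|Ac\|_2$ on unit vectors with $\|c\|_1\le3\sqrt s$. We split each row at a level $R$. For large $s$, the small entries cost about $sR^2$ samples and the large ones $N/R^2$, which balance at $(sN)^{1/2}$. For small $s$, the entries below $R\approx\sqrt s$ already give the lower bound. We then show that the large entries cannot cancel them once $m$ exceeds about $s^{3/2}K$.

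**Proposition 6.** *Let $\alpha,\beta,r>0$ and $0<\varepsilon\le\frac12$. Let $V=V'+V''$ be a random vector in $\mathbb C^N$ with $\|V'\|_\infty\le\alpha$ and $\|V''\|_2\le\beta$, and let $V_1,\dots,V_m$ be independent copies. Put*
$$\Gamma=\alpha^2r^2\log(4N)+\beta^2,\qquad\kappa_0=1/60 .$$
*If $m\ge C\Gamma\log(m/\varepsilon)$, then with probability at least $1-\varepsilon$,*
$$\frac1m\sum_{i=1}^m|V_i\cdot c|^2\ge\kappa_0^2$$
*for every $c$ in $T=\{c:\|c\|_2\le1,\ \|c\|_1\le r,\ \mathbb E|V\cdot c|^2\ge\frac14\}$.*

*Proof.* Take $2m$ independent copies, and multiply each by an independent factor chosen uniformly from $\{1,\sqrt{-1}\}$. Regard $c\in T$ as a vector in $\mathbb R^{2N}$, where its $\ell^1$ norm is at most $2r$. Then
$$x_i:=\operatorname{Re}(V_i\cdot c)=\langle a_i+b_i,c\rangle,$$
where the real vectors $a_i,b_i$ do not depend on $c$ and satisfy $\|a_i\|_\infty\le\alpha$, $\|b_i\|_2\le\beta$. We have $\mathbb Ex_i^2\ge\frac18$ and $|x_i|\le\delta_0:=\alpha r+\beta$, with $\delta_0^2\le2\Gamma$. It suffices to bound $\sum_{i\le m}x_i^2$ from below.

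**Step 1 (Encoding level sets).** Fix the $2m$ pairs $(a_i,b_i)$ and $c\in T$. For $z=(u,v)\in\mathbb R^{2N}\times\mathbb R^{2N}$ define
$$\Psi(z)=4\alpha^2r^2\log\Big(\frac1{2N}\sum_j\cosh\frac{u_j}{2\alpha^2r}\Big)+\frac{\|v\|_2^2}{2\beta^2},\qquad H(z)=\Psi(z)-\langle u+v,c\rangle .$$
The first term of $\Psi$ is at least $2r\|u\|_\infty-4\alpha^2r^2\log(4N)$. Hence $H\ge-4\Gamma$, while $H(0)=0$.

Each term of $\Psi$ has second derivative at most $1$ in the direction $(a_i,b_i)$. For the first term, this derivative is $\alpha^{-2}$ times the variance of a variable bounded by $\alpha$. Let $g_i(z)$ be the first derivative of $\Psi$ in this direction, so that the derivative of $H$ is $g_i(z)-x_i$.

Start at $z=0$ and run stages $t=1,2,\dots$ with $\delta_t=2^{-t}\delta_0$. In stage $t$, as long as some $i$ has $|g_i(z)-x_i|>\delta_t$, replace $z$ by
$$z-\tfrac12\delta_t\operatorname{sgn}(g_i(z)-x_i)\,(a_i,b_i).$$
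By Taylor's theorem each move lowers $H$ by at least $\delta_t^2/4$. If stage $t$ has $n_t$ moves, it follows that $\sum_tn_t\delta_t^2\le16\Gamma$.

Let $z_t$ be the position at the end of stage $t$, and put
$$S_t=\{i:|g_i(z_t)|\ge2\delta_t\}\setminus(S_1\cup\dots\cup S_{t-1}).$$
These disjoint sets cover all $i$ with $x_i\ne0$, and
$$\delta_t\le|x_i|\le6\delta_t\qquad(i\in S_t). \tag{8}$$

Record the moves and the ends of stages as a word in an alphabet of $4m+1$ letters. The first $p_t=\sum_{t'\le t}(n_{t'}+1)$ letters determine $S_t$ without reference to $c$. Summing a geometric series,
$$\sum_tp_t\delta_t^2=\tfrac43\sum_t(n_t+1)\delta_t^2\lesssim\Gamma. \tag{9}$$

**Step 2 (A random half).** Let $G$ contain one index from each pair $\{i,i+m\}$, chosen independently and uniformly. For any set $S$ of indices, $\mathbb Ee^{-|S\cap G|}\le e^{-|S|/3}$, because $(1+e^{-1})/2\le e^{-1/3}$ and $e^{-1}\le e^{-2/3}$. So $|S\cap G|\ge|S|/3-\tau$ except with probability $e^{-\tau}$.

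Take $\tau=p\log(20m/\varepsilon)$ for the set encoded by a word of length $p$. The failure probabilities over all words sum to at most $\sum_{p\ge1}(\varepsilon/4)^p\le\varepsilon/2$. Outside this event, (8) and (9) give, for all $c\in T$,
$$\sum_{i\in G}x_i^2\ge\sum_t\delta_t^2|S_t\cap G|\ge\frac1{108}\sum_{i\le2m}x_i^2-C\Gamma\log(20m/\varepsilon). \tag{10}$$

**Step 3 (Symmetrisation).** Let $\mathcal B$ be the event that $\sum_{i\le m}x_i^2<\kappa_0^2m$ for some $c\in T$. Condition on the first $m$ copies and fix such a $c$. By Chebyshev's inequality, $\sum_{i>m}x_i^2<m/16$ has probability at most $32\delta_0^2/m\le\frac12$. Exchanging copies $i$ and $i+m$ preserves the joint law, so
$$\tfrac12\mathbb P(\mathcal B)\le\mathbb P\Big(\exists c\in T:\ \sum_{i\in G}x_i^2<\frac m{3600},\ \ \sum_{i\le2m}x_i^2\ge\frac m{16}\Big).$$
Since $108\cdot16<3600$, the event on the right contradicts (10) when the constant in the hypothesis is large. Hence $\mathbb P(\mathcal B)\le\varepsilon$. $\blacksquare$

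*Proof of Theorem 2.* Put $r=3\sqrt s$. We show that, with probability at least $1-\varepsilon$,
$$\|Ac\|_2\ge\kappa_0/2\qquad\text{whenever }\|c\|_2=1,\ \|c\|_1\le r, \tag{11}$$
under any one of the following conditions:

- (a) $m\ge CsN^{1/6}\log N\,\log(N/\varepsilon)$;
- (b) $m\ge C(sN\log N)^{1/2}\log(N/\varepsilon)$;
- (c) $m\ge C(s^2\log^3N+s^{3/2}N^{1/12}\log N)\log(N/\varepsilon)$.

The hypotheses of the theorem imply one of these. If $s\ge N^{1/6}$, use (a) or (b). If $s\log^2N\le N^{1/6}$, use (c). In the remaining range $N^{1/12}\le\sqrt s\log N$, so (a) holds.

In each application of Proposition 6 we have $\Gamma\lesssim N^3$, so its hypothesis follows from $m\ge C\Gamma\log(N/\varepsilon)$ with a larger $C$. Write $Z=Z^\flat+Z^\sharp$, where $Z^\sharp$ keeps the entries of modulus greater than $R$.

**Case (a).** Apply Proposition 6 with $V'=Z$, $V''=0$, $\alpha=K$ and $\beta=1$.

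**Case (b).** Take $V'=Z^\flat$, $V''=Z^\sharp$ and $R^4=N/(s\log N)$. Lemma 5 gives $\Gamma\lesssim sR^2\log N+N/R^2\lesssim(sN\log N)^{1/2}$.

**Case (c).** Let $\gamma=\kappa_0/16$ and $R=Cr\log N$. For large $C$, Lemma 5 gives
$$\mathbb E|Z_j^\sharp|^2\le R^{-2}\,\mathbb E|Z_j|^4\le\gamma^2/r^2. \tag{12}$$
For $c$ as in (11), Minkowski's inequality yields $\mathbb E|Z^\flat\cdot c|^2\ge(1-\gamma)^2\ge\frac14$. Apply Proposition 6 to $V=V'=Z^\flat$ with $\beta=1$, so that $\Gamma\lesssim s^2\log^3N$. With probability at least $1-\varepsilon/2$, for all such $c$ the numbers $u_i=Z^\flat(\xi_i)\cdot c$ satisfy
$$U:=\Big(\frac1m\sum_i|u_i|^2\Big)^{1/2}\ge\kappa_0,\qquad|u_i|\le Rr.$$

For $j\in\Lambda$ and each level $t=2^pR<K$, $p\ge0$, let $\pi_{j,t}=\mathbb P(t<|Z_j|\le2t)$. Let $n_{j,t}$ count the samples with $t<|Z_j(\xi_i)|\le2t$. Since $\mathbb Ee^{n_{j,t}}\le e^{2m\pi_{j,t}}$, a union bound shows that, with probability at least $1-\varepsilon/2$,
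$$n_{j,t}\le2m\pi_{j,t}+\tau\quad\text{for all }j,t,\qquad\tau=C\log(N/\varepsilon).$$

Fix $j$. On the levels with $m\pi_{j,t}\ge\tau$ we have $n_{j,t}\le3m\pi_{j,t}$, and we apply Cauchy–Schwarz to all of them together. On the other levels $n_{j,t}\le3\tau$, and we use $|u_i|\le Rr$. By (12),
$$\frac1m\sum_i|u_i||Z_j^\sharp(\xi_i)|\le U\Big(12\sum_tt^2\pi_{j,t}\Big)^{1/2}+\frac{6Rr\tau}m\sum_tt\le\frac{4\gamma U}r+\frac{12RrK\tau}m .$$
Multiply $u_i=Z(\xi_i)\cdot c-Z^\sharp(\xi_i)\cdot c$ by $\bar u_i$ and average over $i$. Since $\|c\|_1\le r$, this gives
$$U^2\le U\|Ac\|_2+4\gamma U+12Rr^2K\tau/m .$$
Under (c) the last term is at most $\kappa_0^2/4$. Dividing by $U\ge\kappa_0$ proves (11).

**Recovery.** By (11), every vector $h$ satisfies
$$\|h\|_2\le\frac{\|h\|_1}{3\sqrt s}+\frac2{\kappa_0}\|Ah\|_2 .$$
Take $h=\tilde c-c$, so that $\|Ah\|_2\le2\zeta$. Let $S$ index the $s$ largest entries of $c$. Minimality gives $\|h_{S^c}\|_1\le\|h_S\|_1+2\sigma_s(c)$, and hence $\|h\|_1\le2\sqrt s\|h\|_2+2\sigma_s(c)$. Combining this with the last display gives (4). $\blacksquare$

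## VI. Wave Packets at a Turning Point

**Outline of Argument:** A bump of width $1/d$ in $\theta$ would normally involve about $d$ degrees $\ell$. After multiplication by $e^{ik\varphi}$ with $d\le k\le d^{3/2}$, it involves only about $d^2/k$ of them, namely those whose turning points lie near the bump.

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, with normalised measure, and let $|t|$ denote distance to $0$ in $\mathbb T$. Fix a smooth $\chi(\theta)$ with $0\le\chi\le1$, equal to $1$ on $[\pi/6,5\pi/6]$ and supported in $I=[\pi/8,7\pi/8]$. If $g(\theta,\varphi)$ is smooth on $\mathbb T^2$, then $\chi g$ is a smooth function on $\mathbb S^2$. We say that $g$ has *bidegree* $(D,J)$ if it is a combination of the functions $e^{i(p\theta+j\varphi)}$ with $|p|\le D$ and $|j|\le J$.

We use the Fejér kernel
$$F_d(t)=\Big(\frac{\sin(dt/2)}{d\sin(t/2)}\Big)^2=\sum_{|p|<d}\frac{d-|p|}{d^2}e^{ipt}.$$
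It has mean $1/d$, its coefficients are nonnegative with sum $1$, and $F_d(t)\lesssim\min\{1,(d|t|)^{-2}\}$.

**Lemma 7.** *Let $d\ge1$ and $k$ be integers with $|k|\le3d^{3/2}$, and let $\theta_0\in\mathbb T$. Write*
$$P=\chi(\theta)F_d(\theta-\theta_0)e^{ik\varphi}=\sum_{\ell\ge|k|}p_\ell Y_\ell^k .$$
*Let $\theta_*$ be a point of $I$ nearest to $\theta_0$, and put $\lambda_*=|k|/\sin\theta_*$ and $W=d^2/(|k|+1)$. Then for $M\ge1$,*
$$\sum_\ell|p_\ell|\lesssim(W/d)^{1/2},\qquad\sum_{|\lambda_\ell-\lambda_*|>MW}|p_\ell|\lesssim M^{-1/2}(W/d)^{1/2}. \tag{13}$$
*If also $k\ge d$ and $\theta_0\in[\pi/4,\pi/3]$, then*
$$\sum_\ell|p_\ell|\gtrsim(W/d)^{1/2}. \tag{14}$$

*Proof.* **Upper Bound:** Let $u=\chi F_d(\cdot-\theta_0)$. With $\Delta$ the spherical Laplacian,
$$(-\Delta+\tfrac14-\lambda_*^2)P=\Big[-u''-u'\cot\theta+\frac u4+k^2\Big(\frac1{\sin^2\theta}-\frac1{\sin^2\theta_*}\Big)u\Big]e^{ik\varphi}.$$
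By Parseval's identity on $\mathbb T$, $\|u^{(j)}\|_2\lesssim d^{j-1/2}$ for $j=0,1,2$. For $\theta\in I$ we have $|\theta-\theta_*|\le2|\theta-\theta_0|$. The decay of $F_d$ therefore bounds the $L^2$ norm of the last term by $O(k^2d^{-3/2})=O(d^{3/2})$.

The eigenvalues of $-\Delta+\frac14$ are $\lambda_\ell^2$, so $\sum(\lambda_\ell^2-\lambda_*^2)^2|p_\ell|^2\lesssim d^3$. As $\lambda_\ell+\lambda_*\ge(|k|+1)/2$, we obtain
$$\sum|p_\ell|^2\lesssim1/d,\qquad\sum(\lambda_\ell-\lambda_*)^2|p_\ell|^2\lesssim W^2/d. \tag{15}$$

Note that $W\ge\frac14$. For $n\ge\frac14$ there are $O(n)$ indices with $|\lambda_\ell-\lambda_*|\le n$, and the sum of $(\lambda_\ell-\lambda_*)^{-2}$ over the others is $O(1/n)$. Cauchy–Schwarz with $n=W$ and $n=MW$ gives (13).

**Lower Bound:** Now $\theta_*=\theta_0$, $\lambda_*\le2k$ and $W\le k$. By (7),
$$|y_\ell^k(\theta_0)|^2\lesssim\Big(\frac{\lambda_\ell}{|\lambda_\ell-\lambda_*|}\Big)^{1/2}\le\Big(1+\frac{2k}{|\lambda_\ell-\lambda_*|}\Big)^{1/2}.$$
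For the at most two indices with $|\lambda_\ell-\lambda_*|<1$, (6) gives the bound $O(k^{1/3})$ instead.

Let $1\le n\le k$. The sum of $|y_\ell^k(\theta_0)|^2$ over $|\lambda_\ell-\lambda_*|\le n$ is then $O((kn)^{1/2})$, and each remaining term is $O((k/n)^{1/2})$. The expansion of the smooth function $P$ converges uniformly, so (15) gives
$$1=P(\theta_0,0)\lesssim d^{-1/2}(kn)^{1/4}+(k/n)^{1/4}\sum|p_\ell| .$$

Take $n=\gamma W$ for a small absolute constant $\gamma$. If $n\ge1$, the first term is at most $\gamma^{1/4}$ and can be absorbed. Since $(k/n)^{1/4}\le\gamma^{-1/4}(d/W)^{1/2}$, this proves (14). If $n<1$, then $W\lesssim1$ and $\sum|p_\ell|\ge\|P\|_2\gtrsim d^{-1/2}$, which again gives (14). $\blacksquare$

**Corollary 8.** *Let $D,J$ be positive integers with $J\le D^{3/2}$. If $g$ has bidegree $(2D,2J)$, then*
$$\|\widehat{\chi g}\|_1\lesssim D^{3/2}J^{1/2}\|g\|_{L^1(\mathbb T^2)} .$$

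*Proof.* Write $g=\sum_{|k|\le2J}g_k(\theta)e^{ik\varphi}$, so that $\|g_k\|_{L^1}\le\|g\|_{L^1}$. The kernel $8DF_{4D}-2DF_{2D}$ has Fourier coefficients equal to $1$ for $|p|\le2D$, so convolution with it fixes $g_k$. By (13), the coefficients of $\chi g_ke^{ik\varphi}$ have $\ell^1$ norm $O(D^{3/2}(|k|+1)^{-1/2}\|g\|_{L^1})$. Now sum over $k$. $\blacksquare$

## VII. Vanishing on an Arbitrary Set

**Outline of Argument:** An alias must match the samples exactly. A packet that is merely small on $X$ is not enough, because clustered points can measure derivatives of high order. We multiply the packet by $1-w$, where $w$ equals $1$ on $X$ and has small mean. Such a $w$ comes from a projection of rank at most $|X|$, so no separation of the points is needed. We first transfer trigonometric polynomials to the sphere.

In this section $L$ exceeds a large absolute constant, and $J=\lfloor L/1000\rfloor$.

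**Lemma 9.** *For $|p|,|j|\le J$ there is a spherical polynomial $E_{p,j}$ of degree at most $L/4$ such that $|E_{p,j}|\le1$ on $\mathbb S^2$ and $|E_{p,j}-e^{i(p\theta+j\varphi)}|\le L^{-10}$ for $\theta\in I$.*

*Proof.* Let $n=\lfloor L/20\rfloor$. For $0\le j\le J$ let $q_j$ be the Taylor polynomial of degree $n$ at $0$ of $(1-t)^{-j/2}$, and put $\tau_j=\sin^j\theta\,q_j(\cos^2\theta)$. The Taylor coefficients are nonnegative, so $0\le\tau_j\le1$.

On $I$ we have $\cos^2\theta\le0.86$. Comparing the tail of the series with the full series at $t=0.9$ gives
$$1-\tau_j\le(43/45)^n\,10^{j/2}\le\tfrac12L^{-10}.$$
Define
$$E_{p,j}=(\cos p\theta+i\tau_1\sin p\theta)\,\tau_{|j|}\,e^{ij\varphi}.$$
It satisfies both required inequalities. The functions $\cos\theta$ and $\sin\theta\,e^{\pm i\varphi}$ are restrictions of linear functions, and $\cos p\theta$ and $\sin\theta\sin p\theta$ are polynomials in $\cos\theta$. So $E_{p,j}$ is a spherical polynomial of degree at most $|p|+|j|+4n+1\le L/4$. $\blacksquare$

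**Proposition 10.** *Let $D$ be an integer with $L^{2/3}\le D\le J$, and let $X\subset\mathbb S^2$ have $m$ points. There is $w:\mathbb T^2\to[0,1]$ with $\int w\le m/(DJ)$ and the following property. For every $g$ of bidegree $(D,J)$ with $\|g\|_\infty\le L$, every $c\in\mathbb C^\Lambda$ has an alias $c'$ with*
$$\|c'\|_1\le\big\|c-\widehat{\chi g}|_\Lambda\big\|_1+CD^{3/2}J^{1/2}\int_{\mathbb T^2}|g|\,w+L^{-4}. \tag{16}$$

*Proof.* Consider the vectors in $\mathbb C^{DJ}$
$$\mathbf E=(DJ)^{-1/2}(E_{p,j})_{p,j},\qquad\mathbf e=(DJ)^{-1/2}(e^{i(p\theta+j\varphi)})_{p,j},$$
indexed by $0\le p<D$ and $0\le j<J$. Let $\Pi$ be the orthogonal projection onto the span of $\{\mathbf E(\xi):\xi\in X\}$. Put
$$w=\|\Pi\mathbf e\|_2^2,\qquad Q=\|(1-\Pi)\mathbf E\|_2^2 .$$

Then $0\le w\le1$, $w$ has bidegree $(D,J)$, and $\int w=\operatorname{tr}\Pi/(DJ)\le m/(DJ)$. The function $Q$ is a spherical polynomial of degree at most $L/2$. It takes values in $[0,1]$ and vanishes on $X$. Since $1-w=\|(1-\Pi)\mathbf e\|_2^2$, we have $|Q-(1-w)|\le2L^{-10}$ for $\theta\in I$.

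Form $\tilde g$ by replacing each exponential in $g$ by the corresponding $E_{p,j}$. There are at most $L^2$ terms, with coefficients bounded by $L$. So $|\tilde g|\le L^3$ everywhere, and $|\tilde g-g|\le L^{-7}$ for $\theta\in I$.

The function $\chi\circ\arccos$ is smooth on $[-1,1]$. By Jackson's theorem there is a polynomial $\tilde\chi$ in $\cos\theta$, of degree at most $L/5$, with $\|\tilde\chi-\chi\|_\infty\lesssim L^{-10}$.

The product $h=\tilde\chi\tilde gQ$ has degree less than $L$ and vanishes on $X$. Hence $c'=c-\widehat h|_\Lambda$ is an alias of $c$. Moreover
$$h-\chi g(1-w)=(\tilde\chi-\chi)\tilde gQ+\chi(\tilde g-g)Q+\chi g\,(Q-1+w)$$
is uniformly $O(L^{-7})$. By Cauchy–Schwarz and Bessel's inequality, its $L^2$ coefficients indexed by $\Lambda$ have $\ell^1$ norm at most $L^{-4}$. Corollary 8 applied to $gw$ now gives (16). $\blacksquare$

We shall take $g$ random. Since $w$ does not depend on $g$, a bound $\mathbb E|g(\theta,\varphi)|\le\mu$ at every point of $\mathbb T^2$ implies
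$$\mathbb E\Big[D^{3/2}J^{1/2}\int|g|\,w\Big]\lesssim m\mu\,(D/L)^{1/2}. \tag{17}$$

## VIII. Optimality

*Proof of Theorem 3.* We may assume that $L$ is large in terms of $\eta$. Otherwise a small $\kappa_\eta$ forces $X=\emptyset$, and $c'=0$ is an alias. Write $m=|X|$.

**Step 1 (Random packets).** Let $M\ge1$ depend only on $\eta$, as specified below, and put $b=1/(M+4000)$. Let $d,k_0,q$ be positive integers with
$$q\le k_0\le bL,\qquad d\le k_0\le d^{3/2}. \tag{18}$$
Put $D=\max\{d,\lceil L^{2/3}\rceil\}\le J$. Choose $(\theta_0,\varphi_0)$ uniformly in $[\pi/4,\pi/3]\times\mathbb T$, and let
$$g=F_d(\theta-\theta_0)\,F_q(\varphi-\varphi_0)\,e^{2ik_0\varphi}.$$
Then $g$ has bidegree $(D,J)$, $|g|\le1$, and $\mathbb E|g|\le24/(dq)$ at every point. Define
$$S=\Big\{(\ell,k):\ \ell\ge k,\ \ |k-2k_0|<q,\ \ \Big|\lambda_\ell-\frac k{\sin\theta_0}\Big|\le\frac{Md^2}{k+1}\Big\},\qquad c=\widehat{\chi g}\,\mathbf 1_S .$$
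On $S$ we have $k_0<k<3k_0$ and $\lambda_\ell\le(M+6)k_0<L$. Thus $S\subset\Lambda$, and
$$|S|\le2q\,(2Md^2/k_0+1)\le6Mqd^2/k_0. \tag{19}$$

The function $\chi g$ is a combination of the packets of Lemma 7. They have distinct orders $k\in(k_0,3k_0)$, and the weights have moduli summing to $1$. With $B=(d/k_0)^{1/2}$, that lemma gives
$$\|\widehat{\chi g}\|_1\gtrsim B,\qquad\|\widehat{\chi g}-c\|_1\lesssim M^{-1/2}B,$$
with absolute constants. Fix $M$ so large that $\|c\|_1\gtrsim B$ and $\|\widehat{\chi g}-c\|_1\le\frac\eta3\|c\|_1$.

The first term in (16) is then at most $\frac\eta3\|c\|_1$. So is the last, because $B\ge L^{-1/2}$. By (17) and Markov's inequality, the middle term exceeds $\frac\eta3\|c\|_1$ with probability $O\big(m(D/L)^{1/2}/(\eta Bdq)\big)$. Hence $c$ has the required alias with probability at least $1-\eta$, provided that
$$m\le\kappa\eta^2\,\Theta,\qquad\Theta=q\,d^{3/2}\Big(\frac L{k_0D}\Big)^{1/2}, \tag{20}$$
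where $\kappa>0$ is absolute.

**Step 2 (Parameters for $s\ge6M$).** Let $t=s/(6M)\ge1$ and $n=\lfloor(bL)^{1/3}\rfloor$, so that $n\gtrsim_\eta L^{1/3}$. Choose the parameters as follows.

| Range | $d$ | $k_0$ | $q$ |
|---|---|---|---|
| $t\le n$ | $\lfloor t\rfloor^2$ | $\lfloor t\rfloor^3$ | $1$ |
| $n<t\le n^4$ | $n^2$ | $n^3$ | $\lfloor t/n\rfloor$ |
| $t>n^4$ | $\min\{\lfloor\sqrt t\rfloor,n^3\}$ | $n^3$ | $n^3$ |

Each row satisfies (18) and $qd^2/k_0\le t$, so $c$ is $s$-sparse by (19).

In the first two rows $D=\lceil L^{2/3}\rceil$. They give, respectively,
$$\Theta\gtrsim t^{3/2}L^{1/6}\gtrsim_\eta s^{3/2}N^{1/12},\qquad\Theta\gtrsim t\,n^{1/2}L^{1/6}\gtrsim_\eta sN^{1/6}.$$
In the third row $d\ge n^2$, so $D\lesssim_\eta d$. Also $d\gtrsim_\eta\sqrt s$, because $s\le L^2$. Hence $\Theta\gtrsim_\eta Ld\gtrsim_\eta(sN)^{1/2}$.

In all cases $\Theta\gtrsim_\eta\Phi(s,N)$, so (20) holds when $\kappa_\eta$ is small.

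**Step 3 (The case $s<6M$).** Here $\Phi(s,N)\lesssim_\eta L^{1/6}$, and a single harmonic suffices. Let $\ell=\lfloor\sqrt L\rfloor$, and choose $k$ uniformly among the integers in $[3\ell/4,\ell]$. Let $c$ be the unit vector at $(\ell,k)$, and let
$$g=Y_\ell^k=\sin^k\theta\;v(\cos\theta)\,e^{ik\varphi},$$
where $v$ is a polynomial of degree $\ell-k$. With $D=\lceil L^{2/3}\rceil$, this formula defines a function of bidegree $(D,J)$ whose modulus is even in $\theta$. By (5), $|g|\le\sqrt{2\ell+1}\le L$ and $\mathbb E|g|^2\le12$ on all of $\mathbb T^2$.

On $[-\frac12,\frac12]$ we have $|v|\le\sqrt{2\ell+1}\,(2/\sqrt3)^k$. By the extremal growth property of Chebyshev polynomials, the maximum of $|v|$ on $[-1,1]$ is at most $4^{\ell-k}$ times this. Where $\chi\ne1$ on the sphere we have $\sin\theta\le\frac12$, and therefore
$$|g|\le\sqrt{2\ell+1}\;3^{-k/2}4^{\ell-k}\le\sqrt{2\ell+1}\,(0.94)^\ell .$$

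The first term in (16) is at most $L\|(1-\chi)g\|_{L^\infty(\mathbb S^2)}$, so it is below $\eta/3$ for large $L$. The last term is too. By (17) the middle term has expectation $O(mL^{-1/6})$. For small $\kappa_\eta$ it is at most $\eta/3$ with probability at least $1-\eta$.

In every case the law of $c$ depends only on $s$, $L$ and $\eta$. $\blacksquare$

*Proof of Corollary 4.* For part 1, draw $c$ as in Theorem 3, independently of $X$. The joint probability of an alias with smaller norm is at least $1-\eta$. By Fubini's theorem the same holds for some fixed $c$.

For part 2, run the procedure on the zero function. It samples a set $X$ and must return $0$. Let $\eta=1/(C_0+2)$ and suppose that $m\le\kappa_\eta\Phi(s,N)$. Take $c,c'$ from Theorem 3 and put $h=c-c'$. Since $f_h$ vanishes on $X$, the procedure samples the same points on $f_h$ and again returns $0$. Hence
$$(1-\eta)\|c\|_1\le\|h\|_1\le C_0\sigma_s(h)\le C_0\|c'\|_1\le C_0\eta\|c\|_1 .$$
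This is impossible, because $1-\eta=(C_0+1)\eta$. $\blacksquare$

## IX. Outlook and Future Work

Theorem 1 fixes the powers of $s$ and $N$ in every regime, but the exact power of the logarithm remains open. The lower bound covers $\ell^1$ minimisation and $\ell^1$ instance optimal decoders. It does not address decoders that are only required to work on exactly sparse vectors.

Theorem 2 uses nothing about the sphere beyond orthonormality and Lemma 5, so higher-dimensional spheres and the rotation group are natural next cases. For the convex surfaces of revolution in [4] the lower bound would need a new step, since Section VII relies on products of spherical polynomials being spherical polynomials.
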